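\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Brunella's characterization of Inoue surfaces]{A SHORT PROOF OF
BRUNELLA'S CHARACTERIZATION OF INOUE SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunella showed that a compact complex surface of algebraic dimension
zero is bimeromorphic to an Inoue surface as soon as an infinite cyclic
covering carries a nonconstant positive automorphic pluriharmonic
function. We give a short proof, in which the study of the associated
singular foliation is replaced by a Galois conjugation of its periods.
\end{abstract}

\maketitle

The purpose of this note is to give a short proof of the following
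result, conjectured by Chiose and Toma \cite{C-T} and proved by Brunella
\cite{Bru}:

\begin{theorem}\label{main}
Let $S$ be a compact connected complex surface whose algebraic dimension
$a(S)$ is zero, and let $\pi:\widetilde S\to S$ be an infinite cyclic
covering, with deck group generated by $\varphi$. If $\widetilde S$
carries a nonconstant pluriharmonic function $F>0$ satisfying
$$F\circ\varphi=\lambda F$$
for a constant $\lambda>0$, then $S$ is an Inoue surface or is obtained
from one by blowing up.
\end{theorem}

By Inoue surfaces we mean the compact quotients $S_M$,
$S^{(+)}_{N,p,q,r;t}$ and $S^{(-)}_{N,p,q,r}$ of
${\mathbb H}\times{\mathbb C}$ constructed in \cite{Ino}. The same paper
provides the classical criterion for recognizing them:

\begin{theorem}[Inoue]\label{inoue}
A compact connected complex surface $S$ is an Inoue surface provided that:
\begin{enumerate}
\item[-] $b_1(S)=1$ and $b_2(S)=0$;
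\item[-] $H^0(S,\Omega^1_S\otimes L)\neq0$ for some holomorphic line
bundle $L$;
\item[-] there is no compact complex curve in $S$.
\end{enumerate}
\end{theorem}

As in \cite{Bru}, we start from Kodaira's classification and finish with
this criterion. The problem is to prove, in between, that the minimal
model of $S$ has $b_2=0$. Brunella does this by determining the leaves and
the singularities of the foliation defined by $\partial F$. His argument
uses Lamari's results on positive currents, the leafwise Poincar\'e
metric, Nakamura's results on curves, a study of Milnor fibers and the
uniformisation theory of foliations, and then treats planar and
cylindrical leaves separately. The vanishing of $b_2$ also follows from
\cite{Tom} and the Global Spherical Shell conjecture, of which a long
analytic proof has recently been proposed \cite{Ope} \cite{Li}.

None of this is needed here. Looking at one regular level of $F$, we see
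that $\partial F$ has two periods with irrational ratio. We apply to the
periods an automorphism of the field ${\mathbb C}$ which moves this ratio,
and try to realize the new numbers as the periods of a second automorphic
holomorphic $1$-form. If we succeed, the wedge product of the two forms is
a nonzero section of a flat twist of the canonical bundle. If there is an
obstruction, Riemann--Roch and Serre duality give such a section anyway.
On a minimal surface of class VII, this forces $b_2=0$.

The idea of combining Galois conjugation of flat bundles with
Riemann--Roch on surfaces of class VII goes back to Bombieri and Bogomolov
\cite{Bog}; see the account in \cite[\S1]{BBK}. There $b_2=0$ is a
hypothesis, and the aim is to rule out surfaces without foliations. What
seems to be new is the use of this idea, on the periods of $\partial F$,
to obtain $b_2=0$ as a conclusion.

The original motivation was the study of surfaces of {\it K\"ahler rank
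one}, that is, non-K\"ahler compact surfaces with a nonzero closed
semipositive $(1,1)$-form. Chiose and Toma reduced their classification to
Theorem \ref{main}:

\begin{corollary}[\cite{C-T}, \cite{Bru}]
A compact connected complex surface of K\"ahler rank one is elliptic, or
its minimal model is a Hopf surface or an Inoue surface.
\end{corollary}

\section{Numerical preliminaries}

From now on $S$, $\pi$, $\varphi$, $F$ and $\lambda$ are as in Theorem
\ref{main}. We have $\lambda\neq1$, for otherwise $F$ would descend to $S$
and violate the maximum principle.

We may suppose that $S$ is minimal. Indeed, the contraction of a
$(-1)$-curve changes neither the algebraic dimension nor the fundamental
group, so the covering descends. So does $F$: on a punctured ball of
${\mathbb C}^2$ a pluriharmonic function is the imaginary part of a
holomorphic one, and therefore extends by Hartogs' theorem.

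We use two standard facts from Kodaira's theory \cite[Ch. IV and VI]{BPV}:
\begin{enumerate}
\item[(K1)] a compact surface of algebraic dimension zero contains only
finitely many irreducible compact curves;
\item[(K2)] if it is also minimal, then it is a torus, a K3 surface or a
surface of class VII. In the last case $b_1=1$, $\chi({\mathcal O})=0$,
and the natural map $H^1({\mathbb C})\to H^1({\mathcal O})$ is an
isomorphism.
\end{enumerate}
K3 surfaces are simply connected, and tori are covered by ${\mathbb C}^2$,
where positive pluriharmonic functions are constant. Hence $S$ is of class
VII. Its Euler number is $b_2(S)$, and Noether's formula reads
\begin{equation}\label{noether}
K_S^2=-b_2(S).
\end{equation}

For $\mu\in{\mathbb C}^*$, let $L_\mu$ be the flat line bundle on $S$
obtained by dividing $\widetilde S\times{\mathbb C}$ by
$(x,z)\mapsto(\varphi(x),\mu z)$. Its real Chern class is zero, and its
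dual is $L_{1/\mu}$. The holomorphic sections of $\Omega_S^j\otimes L_\mu$
are the holomorphic $j$-forms $\eta$ on $\widetilde S$ with
$\varphi^*\eta=\mu\eta$. For example, the closed holomorphic $1$-form
$$\omega=2i\,\partial F$$
is a nonzero section of $\Omega^1_S\otimes L_\lambda$. The factor $2i$ is
chosen so that $\omega=dh$ whenever $F={\rm Im}\,h$ with $h$ holomorphic.

The following lemma is well known (compare \cite{Nak}).

\begin{lemma}\label{numerical}
If $H^0(S,K_S\otimes L_\nu)\neq0$ for some $\nu\in{\mathbb C}^*$, then
$b_2(S)=0$.
\end{lemma}

\begin{proof}
The divisor $D\ge0$ of a nonzero section has the same real cohomology
class as $K_S$. Suppose that $K_S\cdot C<0$ for an irreducible curve $C$.
Then $D\cdot C<0$, whence $C^2<0$. By adjunction $C$ is a $(-1)$-curve,
which minimality forbids. Thus $K_S^2=K_S\cdot D\ge0$, and we conclude by
\eqref{noether}.
\end{proof}

Such a section will be constructed in Section \ref{conjugate}.

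\section{The structure of a general fiber}

Following \cite{C-T} and \cite{Bru}, consider the smooth nonconstant map
$$f=\log F:S\longrightarrow{\mathbb R}/{\mathbb Z}\log\lambda .$$
By Sard's theorem it has infinitely many nonempty regular fibers, and by
(K1) one of them, say $f^{-1}(\log t)$, contains no compact complex curve.
Since $\lambda\ne1$, the projection $\pi$ maps the level $\{F=t\}$
diffeomorphically onto this fiber. Fix a connected component $Y$ of that
level. Then:
\begin{center}
{\it $Y\subset\widetilde S$ is a compact real hypersurface, $\omega$ has no
zero on $Y$,\\ and $Y$ contains no compact complex curve.}
\end{center}
Each point of $Y$ is the center of a bidisc with holomorphic coordinates
$(w,z)$ in which
\begin{equation}\label{chart}
\omega=dw,\qquad Y=\{{\rm Im}\,w=0\}.
\end{equation}
In such a bidisc, $Y$ is the union of the complex discs $\{w=s\}$ with $s$
real.

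We need only two elementary consequences of the absence of curves. Both
are variants of the density of the leaves in a regular fiber, noted in
\cite[\S2]{Bru}; a statement close to the second is used in
\cite[\S3]{C-T}.

\begin{proposition}\label{fiber}
\ 
\begin{enumerate}
\item[(1)] The form $\omega$ has two periods on $\widetilde S$ which are
linearly independent over ${\mathbb Q}$.
\item[(2)] A meromorphic function on $\widetilde S$ which is holomorphic
near $Y$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{chart}, the restriction of $\omega$ to $Y$ is a real closed
$1$-form. As $Y$ is compact, its periods form a finitely generated
subgroup of ${\mathbb R}$. If this group had rank at most one, it would be
contained in $\ell{\mathbb Z}$ for some $\ell>0$. Integration of $\omega$
would then define a map $Y\to{\mathbb R}/\ell{\mathbb Z}$, locally equal to
$w$ up to a constant. A nonempty fiber of this map would be a compact
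complex curve in $Y$.

(2) Let $g$ be such a function, and let $c$ be a value of $g|_Y$ of
maximal modulus. The set $A=Y\cap\{g=c\}$ is compact and nonempty. Cover
$Y$ by bidiscs \eqref{chart} on which $g$ is holomorphic. By the maximum
principle, a disc $\{w=s\}\subset Y$ which meets $A$ is contained in $A$.
So in each bidisc $A=\{w\in T\}$, for some set $T$ of real numbers. If
these sets $T$ were all discrete, $A$ would be a compact complex curve in
$Y$. Hence one of them has a nonisolated point. The identity theorem in
the variable $w$ gives $g\equiv c$ on the corresponding bidisc, and
therefore on $\widetilde S$.
\end{proof}

\section{The conjugate periods}\label{conjugate}

We come to the main step.

\begin{proposition}\label{section}
There exists $\nu\in{\mathbb C}^*$ such that
$H^0(S,K_S\otimes L_\nu)\neq0$.
\end{proposition}

\begin{proof}
Let $\widehat S$ be the universal covering of $S$, and $\Gamma$ its deck
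group. Each $\gamma\in\Gamma$ induces a power $\varphi^{n(\gamma)}$ on
$\widetilde S$, and $\widetilde S=\widehat S/\ker n$. On $\widehat S$ we
can write $F={\rm Im}\,h$ with $h$ holomorphic, so that $dh=\omega$. The
holomorphic function $h\circ\gamma-\lambda^{n(\gamma)}h$ takes real
values, and hence is a constant $p(\gamma)$. Thus
\begin{equation}\label{cocycle}
h\circ\gamma=\lambda^{n(\gamma)}h+p(\gamma),\qquad
p(\gamma\delta)=p(\gamma)+\lambda^{n(\gamma)}p(\delta).
\end{equation}
The values of $p$ on $\ker n$ are the periods of $\omega$ on
$\widetilde S$. By Proposition \ref{fiber}(1), there are
$\gamma_1,\gamma_2\in\ker n$ with $p(\gamma_2)\neq0$ and
$$r=p(\gamma_1)/p(\gamma_2)\notin{\mathbb Q}.$$

Choose an automorphism $\sigma$ of the field ${\mathbb C}$ with
$\sigma(r)\neq r$. (Send $r$ to another root of its minimal polynomial if
it is algebraic, and to $r+1$ otherwise; any embedding of ${\mathbb Q}(r)$
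in ${\mathbb C}$ extends to an automorphism of ${\mathbb C}$.) Put
$$\mu=\sigma(\lambda)\in{\mathbb C}\setminus\{0,1\},\qquad
q=\sigma\circ p .$$
We distinguish two cases.

\smallskip
{\it First case: $H^1(S,L_\mu)\neq0$.} A section of $L_\mu$ is a
holomorphic function $g$ on $\widetilde S$ with $g\circ\varphi=\mu g$. It
is constant by Proposition \ref{fiber}(2), hence zero because $\mu\neq1$.
By Riemann--Roch, $\chi(L_\mu)=\chi({\mathcal O}_S)=0$. Serre duality now
gives
$$h^0(S,K_S\otimes L_{1/\mu})=h^2(S,L_\mu)=h^1(S,L_\mu)>0,$$
and we take $\nu=1/\mu$.

\smallskip
{\it Second case: $H^1(S,L_\mu)=0$.} Applying $\sigma$ to the second
identity in \eqref{cocycle}, we get
$q(\gamma\delta)=q(\gamma)+\mu^{n(\gamma)}q(\delta)$. This says that
$$\gamma\cdot(x,z)=\big(\gamma(x),\ \mu^{n(\gamma)}z+q(\gamma)\big)$$
is an action of $\Gamma$ on $\widehat S\times{\mathbb C}$. The quotient is
a holomorphic bundle of affine lines over $S$, with linear part $L_\mu$.
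The differences of local holomorphic sections of this bundle form a
\v Cech $1$-cocycle with values in $L_\mu$. By assumption it is a
coboundary, so the bundle has a global holomorphic section. In other
words, there is a holomorphic function $k$ on $\widehat S$ such that
\begin{equation}\label{second}
k\circ\gamma=\mu^{n(\gamma)}k+q(\gamma)\qquad(\gamma\in\Gamma).
\end{equation}
Its differential descends to a holomorphic $1$-form $\eta$ on
$\widetilde S$ with $\varphi^*\eta=\mu\eta$, and so
$$\omega\wedge\eta\in H^0(S,K_S\otimes L_{\lambda\mu}).$$

Suppose that $\omega\wedge\eta\equiv0$. Then $\eta=g\,\omega$, where $g$
is meromorphic on $\widetilde S$ and holomorphic away from the zeros of
$\omega$. By Proposition \ref{fiber}(2) the function $g$ is constant, and
therefore so is $k-gh$. Comparing \eqref{cocycle} and \eqref{second}, we
find $q(\gamma_j)=g\,p(\gamma_j)$ for $j=1,2$. Since
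$q(\gamma_2)=\sigma(p(\gamma_2))\neq0$, it follows that
$$\sigma(r)=q(\gamma_1)/q(\gamma_2)=p(\gamma_1)/p(\gamma_2)=r,$$
contrary to the choice of $\sigma$. Hence $\omega\wedge\eta\not\equiv0$,
and we take $\nu=\lambda\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have reduced to the case where $S$ is minimal, and we know that
$b_1(S)=1$ and that $\omega$ is a nonzero section of
$\Omega^1_S\otimes L_\lambda$. Proposition \ref{section} and Lemma
\ref{numerical} give $b_2(S)=0$. To apply Theorem \ref{inoue}, it remains
to exclude compact curves.

Let $C\subset S$ be one. The group $H^2(S,{\mathbb Z})$ is finite, so
${\mathcal O}(mC)$ has zero integral Chern class for some $m>0$. This line
bundle is then the exponential of a class in $H^1(S,{\mathcal O}_S)$. By
(K2), that class comes from
$H^1(S,{\mathbb C})={\rm Hom}(\Gamma,{\mathbb C})={\mathbb C}\cdot n$, and
so ${\mathcal O}(mC)\simeq L_\tau$ for some $\tau\in{\mathbb C}^*$. A
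section with divisor $mC$ is thus a holomorphic function on $\widetilde S$
whose zero set is $\pi^{-1}(C)$. This contradicts Proposition
\ref{fiber}(2).
\end{proof}

\begin{remark} {\rm
Both cases in the proof of Proposition \ref{section} occur. On a surface
$S_M$, with coordinates $(w,z)\in{\mathbb H}\times{\mathbb C}$, we have
$F={\rm Im}\,w$ and $\varphi(w,z)=(\alpha w,\beta z)$, where
$\alpha,\beta,\overline\beta$ are the eigenvalues of
$M\in SL(3,{\mathbb Z})$. If $\sigma(\alpha)=\beta$ we are in the second
case, and $k$ is a constant multiple of $z$: the proof recovers the second
coordinate from the first. If $\sigma(\alpha)=\overline\beta$, then
$L_\mu\simeq K_S$ and we are in the first case. Either way the resulting
section is a multiple of $dw\wedge dz$, with
$\nu=\alpha\beta=1/\overline\beta$. On a surface of type $S^{(+)}$ one has
$\mu=1/\lambda$ and $L_\mu\simeq K_S$, so only the first case arises.}
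\end{remark}

\end{document}
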